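\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sL}{\mathscr{L}}

\begin{document}
\title{A Short Proof of the Existence of Near-MDS Codes Supporting
2-Designs with Lengths Beyond $q+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Tang, Zhou, Han and Chen used elliptic curves to construct
$q$-ary near-MDS codes of length $p^2$, in some cases longer than
$q+1$, such that every nonzero weight of the code and of its dual
supports a $2$-design. We give a short proof of their theorem from
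textbook facts about elliptic curves. The Riemann--Roch theorem gives
the rank of every set of columns of a generator matrix, and these
ranks are invariant under a $2$-transitive group. This yields both
minimum distances and all the designs at once, with no theorem of
Assmus--Mattson type and no theory of near-MDS codes. The curve is
constructed directly, without the classification of groups of rational
points. The proof covers every dimension divisible by $p$, whether
even or odd.
\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{e} first fix the terminology for codes and designs.
An $[n,m,d]$ code $\cC$ over $\F_q$ is an $m$-dimensional subspace of
$\F_q^n$ whose least nonzero Hamming weight is $d$. Its dual under the
standard inner product is written $\cC^\perp$. The code is
\emph{near-MDS} (NMDS) \cite{DL} when $\cC$ and $\cC^\perp$ have
minimum distances $n-m$ and $m$, respectively.

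A $t$-$(n,w,\lambda)$ \emph{design} is a multiset of $w$-subsets of an
$n$-set, called blocks, that covers each $t$-subset exactly $\lambda$
times. Double counting shows that a $2$-design with $N$ blocks has
\begin{equation}\label{eq:lambda}
\lambda=N\,\frac{w(w-1)}{n(n-1)}.
\end{equation}
The \emph{support} of a word is the set of positions of its nonzero
entries. For $w>0$, let $\cH_w(\cC)$ be the multiset of supports of
the codewords of weight $w$, proportional codewords being counted
once. These codewords \emph{support a $t$-design} if $\cH_w(\cC)$ is
one.

Ding and Tang \cite{DT} found the first infinite families of NMDS
codes supporting $2$- and $3$-designs, and then a family supporting
$4$-designs \cite{TD}. Those codes have length $q+1$. Liu, Tang, Zhou,
Han and Chen \cite{LTZHC} passed this length by using an elliptic
curve with $E(\F_q)\cong\Z_p\oplus\Z_p$, where $p$ is an odd prime.
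Under arithmetic conditions on $p$ and $q$, their main theorem
\cite[Theorem~14]{LTZHC} gives a $[p^2,2k,p^2-2k]$ NMDS code whenever
$p\mid k$ and $0<2k<p^2$. It also shows that all nonzero weights of
the code and its dual support $2$-designs, and computes $\lambda$ for
the minimum weights. The minimum-weight blocks come from zero-sum
subsets of $E(\F_q)$. Liu, Tang, Fan and Zhou \cite{LTFZ} have since
shown that only elementary abelian groups give nontrivial $2$-designs
of this kind.

\subsection*{Motivation and objectives of this work}

The only proof of the theorem known to us is the one in \cite{LTZHC},
which combines several substantial results. Our aim is to remove the
need for them.
\begin{itemize}
\item That proof starts from Pavone's theorem on subset-sum designs
\cite{Pavone}. It reaches the dual code through the duality of
algebraic geometry codes and a theorem of Faldum and Willems
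\cite{FW}, and the higher weights through the generalized
Assmus--Mattson theorem \cite{TDX}. Here all of this is read off one
rank formula, Eq.~\eqref{eq:rank}. The point is that a permutation
need only preserve the ranks of column sets in order to preserve every
$\cH_w(\cC)$ and $\cH_w(\cC^\perp)$. It need not come from an
automorphism of the code.
\item That proof builds a divisor from conjugate points over
$\F_{q^2}$, using the Hasse bound and a case distinction. We use a
multiple of the point at infinity. This needs no existence lemma and
also allows odd dimensions.
\item That proof obtains the curve from the classification of the
groups $E(\F_q)$, due to R\"uck \cite{Ruck} and Voloch \cite{Voloch}
and based on work of Waterhouse \cite{Waterhouse}. We obtain it from a
computation with one endomorphism of $y^2=x^3+1$.
\end{itemize}

Several ideas in our proof are borrowed. The choice of the group
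$\Z_p\oplus\Z_p$ is that of \cite{LTZHC}. The link between elliptic
curve codes and subset sums appears in \cite{Cheng,LWZ} and, for
designs, in \cite{LTFL}. The affine symmetry of zero-sum sets is used
in \cite{Pavone} and recalled in \cite{LTFL}. These sets were counted
by Li and Wan \cite{LW}, and we reproduce the character argument of
Kosters \cite{Kosters} in the case needed. That column ranks determine
the supports of a code goes back to Crapo and Rota \cite{CR} and
Greene \cite{Greene}; for matroid methods and symmetry criteria for
support designs, see \cite{BS,BRS}. Recognizing the Frobenius map
among complex multiplications is a classical method of Deuring
\cite{Deuring}. Our contribution is to combine these ideas into a
direct proof. None of the results just listed is assumed.

\subsection*{Organization of the Paper}

Section~\ref{sec:pre} states the textbook facts that we use and counts
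zero-sum sets. Section~\ref{sec:main} proves the main theorem. The
weight distributions follow as a by-product in
Section~\ref{sec:weights}, and Section~\ref{sec:end} closes the paper.

\section{Preliminaries}\label{sec:pre}

\subsection{Standard facts on elliptic curves}

Let $E/\F_q$ be an elliptic curve in Weierstrass form, with point at
infinity $O$. The function $x/y$ has a simple zero at $O$. We write
$+$ for the group law and $(P)$ for the divisor of a point $P$. For a
divisor $D=\sum n_P(P)$ supported on $E(\F_q)$, put
\[
\sL(D)=\{f\in\F_q(E)^\times:\operatorname{div}(f)\ge -D\}\cup\{0\}.
\]
We quote only the following facts, all from Chapters II and III of
\cite{Silverman}. The code needs just the first. The others serve to
construct the curve.
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item The dimension of $\sL(D)$ is $\deg D$ if $\deg D>0$. It is $1$
if $\deg D=0$ and $\sum n_PP=O$. It is $0$ in all other cases
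(II.5.2, II.5.5, II.5.8, III.3.5).
\item Each endomorphism $\alpha$ has a dual $\hat\alpha$ with
$\alpha\hat\alpha=\hat\alpha\alpha=\deg\alpha$, and
$\alpha\mapsto\hat\alpha$ is additive. For a prime $p\nmid q$, the
$p$-torsion group $E[p]\subset E(\overline{\F}_q)$ is isomorphic to
$\Z_p\oplus\Z_p$ (III.6.2, III.6.4).
\item For a nonzero invariant differential $\omega$, the map
$\alpha\mapsto\alpha^*\omega$ is additive, and $\alpha$ is separable
if $\alpha^*\omega\ne0$ (III.5.2, II.4.2).
\item The Frobenius map $\phi(x,y)=(x^q,y^q)$ is purely inseparable of
degree $q$. Any endomorphism that is purely inseparable of degree $q$
equals $u\phi$ for an automorphism $u$ (II.2.11, II.2.12). If
$\gcd(q,6)=1$, the automorphisms of $y^2=x^3+1$ are the maps
$(x,y)\mapsto(c^2x,c^3y)$ with $c^6=1$ (III.10.1 and its proof).
\end{enumerate}

\subsection{Zero-sum subsets of $\Z_p\oplus\Z_p$}

Throughout, $p$ is an odd prime, $n=p^2$, and $m$ is a multiple of $p$
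with $0<m<n$. For a group $G\cong\Z_p\oplus\Z_p$, let $\cB$ be the
family of $m$-subsets of $G$ with sum zero.

\begin{lemma}\label{lem:count}
The number of sets in $\cB$ is
\begin{equation}\label{eq:N}
N=\frac1{p^2}\left[\binom{p^2}{m}+(p^2-1)\binom{p}{m/p}\right]>0.
\end{equation}
\end{lemma}
\begin{IEEEproof}
By orthogonality of the complex characters $\chi$ of $G$, the number
$p^2|\cB|$ is the coefficient of $z^m$ in
$\sum_\chi\prod_{P\in G}(1+\chi(P)z)$. The trivial character
contributes $(1+z)^{p^2}$. Each of the other $p^2-1$ characters takes
every $p$-th root of unity $p$ times, and so contributes $(1+z^p)^p$,
as $p$ is odd.
\end{IEEEproof}

\section{NMDS codes supporting $2$-designs from column ranks}
\label{sec:main}

We first treat the code on a given curve, and then construct the
curve. The point $O$ is used as a coordinate in the usual way, as for
doubly extended Reed--Solomon codes.

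\begin{definition}\label{def:code}
Let $E/\F_q$ be an elliptic curve with
$G=E(\F_q)\cong\Z_p\oplus\Z_p$. The code $\cC\subseteq\F_q^G$ consists
of the words $\mathbf c_f=(c_P)_{P\in G}$ with $f\in\sL(m(O))$, where
\[
c_P=f(P)\quad(P\ne O),\qquad c_O=\bigl((x/y)^mf\bigr)(O).
\]
\end{definition}

\begin{proposition}\label{prop:code}
The code $\cC$ is an $[n,m,n-m]$ NMDS code, with
\[
\cH_m(\cC^\perp)=\cB,\qquad
\cH_{n-m}(\cC)=\{G\setminus B:B\in\cB\}.
\]
In both $\cC$ and $\cC^\perp$, the codewords of each nonzero weight
support a $2$-design.
\end{proposition}
\begin{IEEEproof}
The word $\mathbf c_f$ vanishes on $S\subseteq G$ if and only if
$f\in\sL\bigl(m(O)-\sum_{P\in S}(P)\bigr)$. By (E1), this space has
dimension $1$ if $S\in\cB$, and $\max\{m-|S|,0\}$ otherwise. The cases
$S=\emptyset$ and $S=G$ give $\dim\cC=m$. Hence the columns indexed by
$S$ in a generator matrix have rank
\begin{equation}\label{eq:rank}
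r(S)=\begin{cases}
m-1&\text{if }S\in\cB,\\
\min\{|S|,m\}&\text{otherwise.}
\end{cases}
\end{equation}
A word of $\cC$ has support inside $S$ when it vanishes on
$G\setminus S$. A word of $\cC^\perp$ with support inside $S$ is a
linear relation among the columns in $S$. So the numbers of such words
are
\begin{equation}\label{eq:M}
M(S)=q^{\,m-r(G\setminus S)},\qquad M^\perp(S)=q^{\,|S|-r(S)}.
\end{equation}

\emph{Minimum weights.} For $|S|\le n-m$ we have $M(S)=q$ if
$G\setminus S\in\cB$, and $M(S)=1$ otherwise. For $|S|\le m$ we have
$M^\perp(S)=q$ if $S\in\cB$, and $M^\perp(S)=1$ otherwise. Since
$\cB\ne\emptyset$, the minimum distances are $n-m$ and $m$, and the
minimum supports are as stated, each carrying $q-1$ codewords.

\emph{Designs.} Consider the affine maps $P\mapsto\gamma(P)+Q$, with
$\gamma\in\operatorname{Aut}(G)\cong\mathrm{GL}_2(\F_p)$ and $Q\in G$.
They form a $2$-transitive group on $G$. Such a map sends an $m$-set
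with sum $R$ to one with sum $\gamma(R)+mQ=\gamma(R)$, because
$p\mid m$. It therefore preserves $\cB$, hence $r$, hence $M$ and
$M^\perp$. By inclusion--exclusion, the number of words of $\cC$ with
support exactly $T$ is
\begin{equation}\label{eq:IE}
\sum_{S\subseteq T}(-1)^{|T|-|S|}M(S),
\end{equation}
and likewise for $\cC^\perp$. Thus every $\cH_w(\cC)$ and
$\cH_w(\cC^\perp)$ is invariant under a $2$-transitive group, and so
covers all pairs equally often.
\end{IEEEproof}

The next statement is the case of the R\"uck--Voloch classification
that \cite{LTZHC} relies on. We prove it directly.

\begin{proposition}\label{prop:curve}
Let $a=\pm p$, and suppose that $q=a^2+a+1$ is a prime power. Then
some elliptic curve $E:y^2=x^3+b$ over $\F_q$ has
$E(\F_q)\cong\Z_p\oplus\Z_p$.
\end{proposition}
\begin{IEEEproof}
The prime power $q\ge7$ is odd, and $4q=(2a+1)^2+3$ is not divisible
by $9$. So $\gcd(q,6)=1$. The image $\zeta$ of $a$ in $\F_q$ satisfies
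$\zeta^2+\zeta+1=0$, and thus has order $3$. On $E_0:y^2=x^3+1$, take
the automorphism $\rho(x,y)=(\zeta x,y)$. Its dual is
$\rho^{-1}=\rho^2$. Also $1+\rho+\rho^2=0$, since a horizontal line
meets $E_0$ in $P,\rho P,\rho^2P$. Put
\[
\pi=1-a\rho^2,\qquad\text{so that}\qquad\hat\pi=1-a\rho.
\]
The fixed points of $\pi$ form the group $\ker(a\rho^2)=E_0[p]$. We
show that a change of coordinates turns $\pi$ into the Frobenius map.

We have $\pi\hat\pi=1+a+a^2=q=\hat\phi\phi$, so $\deg\pi=q$. For
$\omega=dx/y$ we have $\hat\pi^*\omega=(1-\zeta^2)\omega\ne0$, so
$\hat\pi$ is separable. Inseparable degrees are multiplicative, so that
of $\pi$ is at least that of $\phi$, namely $q$. Thus $\pi$ is purely
inseparable, and (E4) gives
\[
\pi(x,y)=(c^2x^q,c^3y^q)\qquad\text{with }c^6=1.
\]
Choose $\theta\in\overline{\F}_q$ with $\theta^{q-1}=c$. Then
$b=\theta^6$ satisfies $b^{q-1}=1$, so $b\in\F_q^\times$. The map
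$\psi(x,y)=(\theta^2x,\theta^3y)$ is an isomorphism from $E_0$ to
$E:y^2=x^3+b$, and $\psi\pi=\phi\psi$ because $\theta^q=c\theta$.
Taking fixed points gives $E(\F_q)=\psi(E_0[p])$. Since $p\nmid q$,
this group is $\Z_p\oplus\Z_p$ by (E2).
\end{IEEEproof}

The two propositions give the main theorem.

\begin{theorem}\label{thm:main}
Let $q\ge7$ be a prime power and $p$ an odd prime with $p\mid q-1$,
\[
\gcd(p^2-q-1,q)=1\quad\text{and}\quad|p^2-q-1|\le2\sqrt q.
\]
For every multiple $m$ of $p$ with $0<m<p^2$, there is a
$[p^2,m,p^2-m]$ NMDS code $\cC$ over $\F_q$, whose dual is a
$[p^2,p^2-m,m]$ code. The minimum-weight codewords of $\cC$ and
$\cC^\perp$ support a $2$-$(p^2,p^2-m,\lambda)$ design and a
$2$-$(p^2,m,\lambda^\perp)$ design, respectively, where
\begin{align*}
\lambda&=\frac{2\binom{p^2-m}{2}}{p^4(p^2-1)}
\left[\binom{p^2}{m}+(p^2-1)\binom{p}{m/p}\right],\\
\lambda^\perp&=\frac{m(m-1)}{p^4(p^2-1)}
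\left[\binom{p^2}{m}+(p^2-1)\binom{p}{m/p}\right].
\end{align*}
In both codes, the codewords of each nonzero weight support a
$2$-design.
\end{theorem}
\begin{IEEEproof}
Put $a=q-p^2-1$, a multiple of $p$. The inequality in the hypothesis
is equivalent to $|p-\sqrt q|\le1$, hence to
$(p-1)^2\le q\le(p+1)^2$, that is, to $|a|\le2p$. If $q$ were even,
$p^2-q-1$ would be even too, contrary to the gcd condition. So $q$ and
$a$ are odd. Therefore $a=\pm p$ and $q=a^2+a+1$.

Apply Proposition~\ref{prop:code} to the curve of
Proposition~\ref{prop:curve}. Both minimum-weight designs have $N$
blocks, so \eqref{eq:lambda} and \eqref{eq:N} give $\lambda$ and
$\lambda^\perp$.
\end{IEEEproof}

The case $m=2k$ is the whole of \cite[Theorem~14]{LTZHC}. The formula
for $\lambda^\perp$ printed there becomes ours after cancelling
$2\binom{p^2-2k}{2}=(p^2-2k)(p^2-2k-1)$.

\begin{example}
Take $q=7$ and $p=m=3$. The curve $y^2=x^3+2$ has the nine rational
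points $(0,\pm3)$, $(3,\pm1)$, $(5,\pm1)$, $(6,\pm1)$, $O$, which form
the group $\Z_3\oplus\Z_3$. The basis $1,x,y$ of $\sL(3(O))$ gives the
generator matrix
\[
\begin{bmatrix}
1&1&1&1&1&1&1&1&0\\
0&0&3&3&5&5&6&6&0\\
3&4&1&6&1&6&1&6&1
\end{bmatrix}
\]
of a $[9,3,6]$ code. Here $N=12$, and the minimum-weight designs of
the code and its dual have parameters $2$-$(9,6,5)$ and $2$-$(9,3,1)$,
the two parameter sets found in \cite[Example~1]{LTZHC}.
\end{example}

The proof also makes the admissible fields explicit. This agrees with
the known restrictions on $q$ when $E(\F_q)$ is the square of a cyclic
group \cite[Ch.~4]{Washington}.

\begin{corollary}\label{cor:fields}
A prime power $q$ and an odd prime $p$ satisfy the hypotheses of
Theorem~\ref{thm:main} if and only if $q=p^2\pm p+1$. The length $p^2$
exceeds $q+1$ exactly when $q=p^2-p+1$.
\end{corollary}
\begin{IEEEproof}
Necessity was shown above. Conversely, let $q=a^2+a+1$ with $a=\pm p$.
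Then $q\ge7$, $p\mid q-1$ and $|a|\le2p$. Moreover
$\gcd(p^2-q-1,q)=\gcd(a+2,q)$ divides $3$, because $q=(a+2)(a-1)+3$,
and we saw that $3\nmid q$. Finally, $p^2-q-1=-a-2$ is positive
exactly when $a=-p$.
\end{IEEEproof}

\section{The weight distributions of the code and its dual}
\label{sec:weights}

In \cite{LTZHC} the weight distributions are deduced from the general
formulas of \cite{DL}. They also follow at once from \eqref{eq:IE}.

\begin{theorem}
Take either of the codes $\cC$, $\cC^\perp$ of
Proposition~\ref{prop:code}, and let $d$ be its minimum distance. For
$0\le s\le n-d$, its number of words of weight $d+s$ is
\begin{align*}
A_{d+s}={}&\binom{n}{d+s}\sum_{j=0}^{s-1}(-1)^j\binom{d+s}{j}
(q^{s-j}-1)\\
&+(-1)^s\binom{n-d}{s}(q-1)N.
\end{align*}
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:rank} and \eqref{eq:M}, the number of nonzero codewords
with support inside $S$ is $q^{|S|-d}-1$ if $|S|>d$. It is $q-1$ if
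$S$ is one of the $N$ minimum supports, and $0$ otherwise. Apply
inclusion--exclusion to these numbers as in \eqref{eq:IE}, and sum
over all $T$ of size $d+s$. The subsets $S$ of size $d+s-j>d$ give the
first line. Each minimum support lies in $\binom{n-d}{s}$ sets $T$,
which gives the second.
\end{IEEEproof}

\section{Summary and Concluding Remarks}\label{sec:end}

The theorem of Liu, Tang, Zhou, Han and Chen follows from a character
count, a rank formula with affine symmetry, and the factorization
$q=(1-a\rho)(1-a\rho^2)$ on the curve $y^2=x^3+1$. The dimension need
not be even. Since the affine group also preserves the set of distinct
supports of each weight, all the designs remain $2$-designs when
repeated blocks are kept only once.

It is conjectured in \cite{LTZHC} that infinitely many pairs $(q,p)$
give a length greater than $q+1$. That conjecture is separate from the
theorem, and we do not prove it. By Corollary~\ref{cor:fields}, it
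says precisely that $p^2-p+1$ is a prime power for infinitely many
primes $p$.

\end{document}
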